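# Exact scaling and fractal structure of persistent sites in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spatial distribution of persistent sites in the $d=1$ $A+A\to\emptyset$ model is obtained exactly, for every initial density $0<n_0<1$. These sites form a renewal process, and their two-point correlator is a ratio of explicit determinants at all distances and times. We prove dynamic scaling with $z=1/2$ and fractal dimension $d_f=1/4$, and find the scaling function. The density enters only through an amplitude, which we compute. A crossover length of order $(1-n_0)^{-4}$ accounts for the density dependence reported in simulations.

---

In a coarsening system, some sites keep their initial state for a very long time. Their fraction $P(t)$ typically decays as $t^{-\theta}$, with an exponent that depends on the whole history of the process. For the zero-temperature Ising chain, whose domain walls are annihilating random walkers, Derrida, Hakim and Pasquier found $\theta=3/8$, and the related decay with exponent $2\theta$ in the size of a finite ring [1]. For Brownian particles the law has since been proved with its constant [2] and extended to a moving boundary [3]. The full distribution has been expressed through Painlevé VI [4]. These results concern a single site.

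Much less is known about how the persistent sites are arranged. Manoj and Ray [5] found numerically that they form a fractal of dimension $d_f$ below a length $t^z$, with $z(1-d_f)=\theta$. The measured exponents varied with the initial density, and a late crossover was suggested. The same authors later obtained $z=1/2$ and $d_f=1/4$ from scaling assumptions and an independent interval approximation [6]. Bray and O'Donoghue [7] reached these values by scaling arguments, and attributed the variation to the closeness of $3/8$ and $1/2$. To our knowledge these predictions have not been proved, and the scaling function has not been found. We do both here.

Each site of $\mathbb Z$ is initially occupied with probability $n_0\in(0,1)$, independently. Every particle jumps to each neighbouring site at rate $D$, and two particles on the same site are removed. Time is continuous; we do not treat the discrete sequential updating used in [5]. We set $D=1$, and other values follow from $t\to Dt$. A site is persistent at time $t$ if it has been empty throughout $[0,t]$. Let $C(r,t)$ be the probability that site $r$ is persistent, given that site $0$ is. We also use the mass $M$ and the mean separation $L$,

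$$M(\ell,t)=\sum_{r=0}^{\ell}C(r,t),\qquad L(t)=\langle k^2\rangle/\langle k\rangle ,$$

where $k$ is the gap between consecutive persistent sites. Throughout,

$$\lambda=\frac{n_0}{1-n_0},\qquad m=1-2n_0,\qquad \beta=1-2\lambda^2 .$$

We prove five statements. In them, $\sim$ means that the ratio tends to 1, and $\asymp$ that it is bounded above and below by positive constants.

**(i)** At every time the gaps are independent and identically distributed. For $r\ge1$, put $n=\lfloor r/2\rfloor$, $a_i=4\sin^2\frac{(2i-1)\pi}{2r}$ and $b_j=4\sin^2\frac{j\pi}{r}$, with $1\le i,j\le n$. Then

$$C(r,t)=(1-n_0)^r\,\frac{\det\Big[\dfrac{a_i+b_j+2\lambda^2(4-b_j)}{a_i^2-b_j^2}-\dfrac{e^{-a_it}}{a_i}\Big(\lambda+\dfrac{\lambda^2(4-b_j)e^{-b_jt}}{a_i+b_j}\Big)\Big]}{\det\Big[\dfrac1{a_i-b_j}\Big]}. \tag{1}$$

**(ii)** As $r\to\infty$, $C(r,\infty)\sim\mathcal A\,r^{-3/4}$, where

$$\mathcal A=\mathcal A_*\det(1+\beta K)>0,\qquad \mathcal A_*=\frac{\pi^{1/8}}{2^{7/8}\,\Gamma(3/4)^{1/2}}=0.5683\ldots \tag{2}$$

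Here $K$ is the operator on $L^2(0,\infty)$ with kernel

$$K(s,s')=\frac{2}{\pi^2}\frac{(ss')^{3/2}}{[(s^2+16)(s'^2+16)]^{1/4}}\int_0^4\frac{\sqrt{16-x^2}\;dx}{(x^2+s^2)(x^2+s'^2)\,[x+\lambda^2(4-x)]}.$$

In particular, $\mathcal A=\mathcal A_*$ at $n_0=\sqrt2-1$.

**(iii)** With $\eta_k=\tanh(\pi k/2)$, define

$$G(\tau)=\det_{k,k'=1,3,5,\dots}\Big[\delta_{kk'}+\frac{\eta_k\,e^{-\pi^2k^2\tau}}{k}\Big(\frac{4\sqrt2}{\pi}+\frac{32}{\pi^2}\sum_{p=2,4,\dots}\frac{p^5\,e^{-\pi^2p^2\tau}}{\eta_p\,(k^2+p^2)(p^4-k'^4)}\Big)\Big]. \tag{3}$$

The limit $\kappa=\lim_{\tau\to0}\tau^{3/8}G(\tau)$ is finite and positive. As $r,t\to\infty$ in any manner,

$$P(t)\sim\kappa\mathcal A\,t^{-3/8},\qquad C(r,t)\sim P(t)\,f(r/\sqrt t),\qquad f(x)=\kappa^{-1}x^{-3/4}G(x^{-2}). \tag{4}$$

The function $f$ *does not depend on* $n_0$. It behaves as $\kappa^{-1}x^{-3/4}$ for $x\to0$ and tends to 1 for $x\to\infty$.

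**(iv)** Condition the origin to be persistent, and divide the persistent set in $[0,\infty)$ by $\sqrt t$. This set converges in law to the closed range of a subordinator with Laplace exponent $\Phi(q)=1/\int_0^\infty e^{-qx}f(x)\,dx$. The limit has Hausdorff dimension $1/4$ almost surely. Moreover,

$$L(t)\sim\Lambda\sqrt t,\qquad \Lambda=2\int_0^\infty[f(x)-1]\,dx>0 .$$

**(v)** For $n_0\ge1/2$ we have $\frac34\le\lambda\mathcal A/\mathcal A_*\le1$. With constants independent of $n_0\ge 1/2$ and $\ell\ge1$,

$$M(\ell,\infty)-1\asymp(1-n_0)\,\ell^{1/4}. \tag{5}$$

The proofs do not assume the value of $\theta$. We first derive Eq. (1), then take the limits $t=\infty$ and $t\propto r^2$, and finally treat $r\gg\sqrt t$. Positive constants $c,c'$ may depend on $n_0$, but not on $r$ or $t$.

We begin with the *renewal property*. To each ordered pair of neighbours attach an independent Poisson process of arrows, of rate 1. At an arrow, the content of the tail site moves to the head and is added modulo 2. Let $Q_r(t)$ be the probability that the particles started in $\{1,\dots,r-1\}$ do not land on $0$ or $r$ up to time $t$. Let $H(t)$ be the same probability for the half-line $\{1,2,\dots\}$.

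An unvisited site separates the dynamics on its two sides, as observed in [1]. Until the first landing on one of the empty sites $x_1<\dots<x_N$, the complementary intervals therefore evolve independently. This gives

$$P=(1-n_0)H^2,\qquad C(r,t)=(1-n_0)Q_r(t),\qquad \Pr(x_1,\dots,x_N\text{ persistent})=P\prod_{i<N}C(x_{i+1}-x_i,t).$$

By the last formula, the sets on the two sides of a persistent site are independent, with laws that do not depend on its position. So the gaps are independent, and the approximation of [6] is exact on this point. Note also that $C(r,t)$ is non-increasing in $t$.

Next we write $Q_r$ through *Pfaffians*, using the backward equation as in [8]. Let $h(x)$ and $U(x,y)$, $x<y$, be the probabilities of no landing for one and for two initial particles. Their boundary values are $U(x,x)=1$ and $h(0)=h(r)=U(0,y)=U(x,r)=0$. Add a dummy site $*$, placed last, with $U(x,*)=h(x)$.

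We claim that, for an initial set $J$, the probability of no landing is the Pfaffian of $U$ on $J$, with $*$ adjoined if $|J|$ is odd. Each term of the Pfaffian contains every position once, so the Pfaffian solves the lattice heat equation in the positions. If a position equals $0$ or $r$, its row vanishes. If two positions coincide, subtracting their rows and columns leaves the Pfaffian with both removed. At $t=0$ the Pfaffian equals 1. These conditions are the backward equation of the process, which proves the claim.

Extend $U$ antisymmetrically, now with zero diagonal. Put $E(x,y)=\operatorname{sgn}(y-x)$, and let $\mathbf 1$ be the constant vector. The weight $\lambda^{|J|}$ is the corresponding Pfaffian of $\lambda^2E$ bordered by $\lambda\mathbf 1$. Thus $C=(1-n_0)^rZ$, where $Z$ is a sum over $J$ of products of two Pfaffians, of the type studied in [9]. Such a sum is the scalar product of the exponentials of two 2-forms, so it is invariant under orthogonal changes of basis.

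We use the modes $\sqrt{2/r}\,\sin(\pi kx/r)$. The reflection $x\to r-x$ reverses the signs of $U$ and $E$, and fixes $h$ and $\mathbf 1$. Both bordered matrices therefore connect odd modes only to even modes and to $*$. Each non-zero Pfaffian is a minor of this off-diagonal block, up to a sign common to both matrices. The Cauchy–Binet formula gives

$$Z=\det\big(1+\lambda^2UE^T+\lambda h\mathbf 1^T\big), \tag{6}$$

where $U$ and $E$ now denote the blocks between modes $2i-1$ and $2j$.

To find these blocks, let $\Delta$ be the Dirichlet Laplacian, whose eigenvalues on these modes are $-a_i$ and $-b_j$. Put $T(x,y)=\delta_{y,x+1}-\delta_{y,x-1}$ and $d=\delta_1-\delta_{r-1}$. In position space,

$$-\Delta E=T+d\mathbf 1^T,\qquad -E\Delta=T-\mathbf 1d^T,\qquad \partial_tU=\Delta U+U\Delta+2T,\qquad U|_{t=0}=E .$$

The vector $\mathbf 1$ has only odd modes, $\mathbf 1_i=[2(4-a_i)/(ra_i)]^{1/2}$. The vector $d$ has only even modes, $d_j=[2b_j(4-b_j)/r]^{1/2}$. Hence $T_{ij}=a_iE_{ij}$, and

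$$E_{ij}=\frac{\mathbf 1_id_j}{a_i-b_j},\qquad U_{ij}=E_{ij}\,\frac{2a_i-(a_i-b_j)e^{-(a_i+b_j)t}}{a_i+b_j},\qquad h_i=\mathbf 1_ie^{-a_it}. \tag{7}$$

For even $r$ there is no mode $2n$. Eq. (7) then gives a zero column, which we keep.

We need a classical fact about *Cauchy matrices*. For $x_1<y_1<\dots<x_n<y_n$, write

$$\prod_j\frac{y_j-\zeta}{x_j-\zeta}=1+\sum_i\frac{R_i}{x_i-\zeta}=\Big[1-\sum_j\frac{S_j}{y_j-\zeta}\Big]^{-1}. \tag{8}$$

Interlacing makes $R_i,S_j>0$. Evaluate the first equality and its derivative at $\zeta=y_j$. This shows that column $j$ of $O_{ij}=\sqrt{R_iS_j}/(x_i-y_j)$ is a unit eigenvector of $\operatorname{diag}(x)+\sqrt R\sqrt R^{\,T}$, with eigenvalue $y_j$. So $O$ is orthogonal, and $O^T\sqrt R=-\sqrt S$.

We apply this first to $(a_i,b_j)$. Comparing zeros, poles and the value at infinity gives

$$\chi(\zeta):=\prod_j\frac{b_j-\zeta}{a_j-\zeta}=\cot\frac\varphi2\,\tan\frac{r\varphi}2,\qquad \zeta=4\sin^2\frac\varphi2 .$$

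Therefore $R_i=2(4-a_i)/r$ and $S_j=2b_j/r$, except that $S_j$ is halved when $b_j=4$. Also,

$$\chi(0)=r,\qquad \chi(-\epsilon)=\sqrt{1+4/\epsilon}\;\tanh\frac{r\psi}2\quad\text{for }\epsilon=4\sinh^2\frac\psi2>0. \tag{9}$$

Write $a$ and $b$ for the diagonal matrices. Then $E=a^{-1/2}O(4-b)^{1/2}$ and $\mathbf 1=a^{-1/2}\sqrt R$. Multiplying the matrix in Eq. (6) by $a^{-1/2}$ on the left and $a^{1/2}O$ on the right yields

$$Z\det O=\det\big[O+\lambda^2a^{-1/2}U(4-b)^{1/2}-\lambda a^{-1}e^{-at}\sqrt R\sqrt S^{\,T}\big].$$

Inserting Eq. (7) and cancelling the factors $\sqrt{R_iS_j}$ gives Eq. (1), which completes (i). For example, $C(3,t)=(1-n_0)^3[1+2\lambda e^{-t}+\frac12\lambda^2(1+e^{-4t})]$, as is easily checked directly.

For the asymptotics we apply Eq. (8) a second time, to $(a_i^2,b_j^2)$. The product is now $\chi(\zeta)\chi(-\zeta)$, in the variable $\zeta^2$, and the residues are

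$$v_i^2=2a_iR_i\,\chi(-a_i),\qquad w_j^2=2b_jS_j/\chi(-b_j),\qquad v_i,w_j>0 .$$

The matrix $V_{ij}=v_iw_j/(a_i^2-b_j^2)$ is orthogonal, and $Vw=-v$. The matrix $B=VbV^T$ satisfies $B^2=a^2+vv^T$. In both determinants of Eq. (1), multiply the entries by $v_iw_j$ and then the matrix by $V^T$ on the right. We obtain

$$C(r,t)=(1-n_0)^r\,\frac{\det(Y-WV^T)}{\det(a+B)}, \tag{10}$$

$$Y=a+B+2\lambda^2(4-B),\qquad W_{ij}=\frac{v_iw_je^{-a_it}}{a_i}\Big(\lambda+\frac{\lambda^2(4-b_j)e^{-b_jt}}{a_i+b_j}\Big).$$

Consider first $t=\infty$, where $W=0$. The *power law* comes from $\Pi_r=\det(2a)/\det(a+B)$. Cauchy's determinant formula gives

$$\det(a+B)=\frac{\det[1/(a_i-b_j)]}{\det[1/(a_i^2-b_j^2)]}=\frac{\prod_{i,j}(a_i+b_j)}{\prod_{i<j}(a_i+a_j)(b_i+b_j)} .$$

It follows that $\Pi_r^2=\chi(0)^{-1}\prod_j\chi(-b_j)/\chi(-a_j)$. Insert Eq. (9). The square roots multiply to $[\chi(-4)/\chi(0)]^{1/2}$, so that

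$$\Pi_r=r^{-3/4}\,\chi(-4)^{1/4}\prod_{k=1}^{2n}\Big(\tanh\frac{r\psi_k}2\Big)^{(-1)^k/2},\qquad \sinh\frac{\psi_k}2=\sin\frac{\pi k}{2r}. \tag{11}$$

As $r\to\infty$, we have $\chi(-4)\to\sqrt2$ and $r\psi_k\to\pi k$, with $r\psi_k\ge ck$. The identities of Euler and Jacobi give, at $u=e^{-\pi}$,

$$\prod_{k\ge1}\eta_k^{(-1)^k}=\prod_{j\ge1}(1-u^{2j})(1+u^{2j-1})^2=\sum_{j\in\mathbb Z}e^{-\pi j^2}=\frac{\pi^{1/4}}{\Gamma(3/4)} .$$

Hence $\Pi_r\sim2\mathcal A_*r^{-3/4}$.

The *density* enters through $\det Y$. Put $X=B-a$. The formula $\sqrt x=\frac2\pi\int_0^\infty x(x+s^2)^{-1}ds$ and the resolvent identity for a rank-one perturbation give

$$X=\int_0^\infty\xi_s\xi_s^T\,ds\ \ge0,\qquad \xi_s=\sqrt{\frac2\pi}\;\frac{s\,(a^2+s^2)^{-1}v}{[1+v^T(a^2+s^2)^{-1}v]^{1/2}} .$$

For $r\ge2$, the expansion $\chi(\zeta)=1-2/\zeta+\dots$ shows that $\operatorname{tr}X=2$. Interlacing gives $\|v\|^2=\sum_j(b_j^2-a_j^2)\le16$. Now write

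$$Y=Y_0+\beta X=Y_1-X,\qquad Y_0=2a+2\lambda^2(4-a),\qquad Y_1=2B+2\lambda^2(4-B).$$

All three matrices are at least $\min(4,8\lambda^2)$. Comparing the zeros in $\lambda$ and the values at $\lambda=0$, we find

$$\frac{\det Y_0}{\det 2a}=\frac{(1+\lambda)^r+(1-\lambda)^r}2,\qquad \frac{\det Y_1}{\det 2a}=\frac{(1+\lambda)^r-(1-\lambda)^r}{2\lambda}.$$

Eq. (10) thus takes two forms:

$$C(r,\infty)=\frac{1+m^r}2\,\Pi_r\det(1+\beta Y_0^{-1}X)=\frac{1-m^r}{2\lambda}\,\Pi_r\det(1-Y_1^{-1}X). \tag{12}$$

The first determinant equals the Fredholm determinant $\det(1+\beta K_r)$, with $K_r(s,s')=\xi_s^TY_0^{-1}\xi_{s'}$. By Eq. (9) and a Riemann sum, the measure $\sum_iv_i^2\delta_{a_i}$ converges weakly to $\frac2\pi\sqrt{16-x^2}\,dx$ on $[0,4]$. Consequently $1+v^T(a^2+s^2)^{-1}v\to\sqrt{1+16/s^2}$, and $K_r\to K$ pointwise.

The kernels are positive semidefinite, and $K_r(s,s)\le c\|\xi_s\|^2\le c'\min(1,s^{-2})$. By Hadamard's inequality the Fredholm series converges dominatedly. For $\beta\ge0$ the determinant is at least 1. For $\beta<0$ its reciprocal is $\det(1+|\beta|Y^{-1}X)\le e^{c\operatorname{tr}X}$. The limit is therefore positive, which proves (ii).

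We turn to the *scaling regime* $t\ge\tau_0r^2$, with $\tau_0>0$ fixed; constants may now depend on $\tau_0$. By Eq. (10),

$$C(r,t)/C(r,\infty)=\det(1-WV^TY^{-1}). \tag{13}$$

We have $a_i\asymp b_i\asymp i^2/r^2$ and $\chi(-a_i)\asymp\chi(-b_i)\asymp r/i$. Hence $v_i^2\le ci/r^2$ and $w_j^2\le cj^5/r^6$. For fixed $k=2i-1$ and $p=2j$,

$$r^2a_i\to\pi^2k^2,\quad r^2b_j\to\pi^2p^2,\quad r^2v_i^2\to32\pi k\,\eta_k,\quad r^6w_j^2\to2\pi^5p^5/\eta_p. \tag{14}$$

It remains to control $Y^{-1}$ on the coordinate vectors $e_i$. The identity $BX+Xa=vv^T$ gives $Xe_i=v_i(B+a_i)^{-1}v$, so that

$$(Y_0)_{ii}\,Y^{-1}e_i=e_i-\beta v_i\,Y^{-1}(B+a_i)^{-1}v. \tag{15}$$

Eq. (8) at $\zeta=0$ gives $\|B^{-1}v\|^2=\sum_jw_j^2/b_j^2=1-r^{-2}$. Thus $\|(B+a_i)^{-1}v\|\le1$. In addition,

$$\|(B+a_i)^{-1}v-B^{-1}v\|^2=\sum_j\frac{w_j^2\,a_i^2}{b_j^2(a_i+b_j)^2}\le\frac{c\,i^2}{r^2}.$$

Put $y=Y^{-1}v$. Since $(Y_0)_{ii}\to8\lambda^2$, Eq. (15) shows that $|y_i|\le cv_i$ for all $i$, and that for fixed $i,j$,

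$$(V^TY^{-1})_{ji}=\frac{V_{ij}}{8\lambda^2}+o(1),\qquad \frac{\lambda y_i}{v_i}=\frac{\sqrt2}8\,\sigma_r+o(1),\qquad \sigma_r=\frac{1-\beta\,y^TB^{-1}v}{\sqrt2\,\lambda}. \tag{16}$$

The sequence $\sigma_r$ is bounded and does not depend on $t$. It equals 1 when $\beta=0$. Using $Vw=-v$, the $(i,i')$ entry of $-WV^TY^{-1}$ is

$$\frac{v_ie^{-a_it}}{a_i}\Big[\lambda y_{i'}-\lambda^2\sum_j\frac{w_j(4-b_j)e^{-b_jt}}{a_i+b_j}\,(V^TY^{-1})_{ji'}\Big].$$

The sum over $j$ has a Gaussian majorant, and the entry is bounded by $c\sqrt{i'}\,e^{-c'i^2}$. Conjugation by $\operatorname{diag}(\sqrt i)$ removes the factor $\sqrt{i'}$. Hadamard's inequality then bounds the expansion of Eq. (13) in principal minors, uniformly in $r$. In particular,

$$C(r,t)\le c\,r^{-3/4}\qquad(t\ge\tau_0r^2). \tag{17}$$

Now let $t/r^2\to\tau\in(0,\infty)$ along a subsequence on which $\sigma_r\to\sigma$. Insert Eqs. (14) and (16), and conjugate by $\operatorname{diag}(\sqrt{k\eta_k})$. The limit of Eq. (13) is the determinant (3), with $4\sqrt2/\pi$ multiplied by $\sigma$. That term has rank one, so the limit is $G_0(\tau)+\sigma G_1(\tau)$, where $G_0+G_1=G$.

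Split $C=C^++C^-$ according to whether the initial number of particles in $(0,r)$ is even or odd. Changing the sign of $\lambda$ in $Z$ reverses only the rank-one term. Therefore

$$C^+(r,t)/C(r,\infty)\to G_0(\tau),\qquad C^-(r,t)/C(r,\infty)\to\sigma G_1(\tau). \tag{18}$$

An odd number of particles cannot annihilate completely, so $C(r,\infty)=C^+(r,\infty)\le C^+(r,t)$. Hence $G_0\ge1$. We show below that $\sigma=1$.

For this we need *decorrelation* at $r\gg\sqrt t$, with an error comparable to $P(t)$ times a small factor. Start a marker at site $\ell$ and let it follow the arrows, ignoring those from $\ell$ to $\ell+1$. Let $T_\ell$ be the time at which it reaches $0$. When the marker steps to the right, the site it leaves is emptied. So the configuration strictly to its left depends only on the initial data and outgoing arrows of sites $1,\dots,\ell$.

The same is then true of the event $\mathcal E_\ell$ that no particle lands on $0$ at a time $\le t$ and before $T_\ell$. Markers do not cross, so $g_\ell(t)=\Pr(\mathcal E_\ell)$ is non-increasing in both $\ell$ and $t$. A marker is a reflected simple random walk. The exponential maximal inequality with parameter $t^{-1/2}$ gives

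$$\varpi_\ell(t):=\Pr(T_\ell\le t)\le2e^{2-\ell/\sqrt t}\qquad(t\ge1).$$

If $T_{2\ell}\le t$, the marker from $2\ell$ reaches $\ell$ by time $t$. This has probability $\varpi_\ell$. It depends only on the arrows out of $\ell+1,\dots,2\ell$, so it is independent of $\mathcal E_\ell\supset\mathcal E_{2\ell}$. Thus $\Pr(\mathcal E_{2\ell},\,T_{2\ell}\le t)\le\varpi_\ell g_\ell$.

The event of no landing on $0$ lies between $\mathcal E_{2\ell}\cap\{T_{2\ell}>t\}$ and $\mathcal E_{2\ell}$. For $r>4\ell$, these two events are independent of their mirror images at $r$. Hence

$$H(t)\ \text{ and }\ \sqrt{Q_r(t)}\ \text{ both lie in }\ [\,g_{2\ell}-\varpi_\ell g_\ell,\ g_{2\ell}\,]. \tag{19}$$

Put $\gamma_j=g_{8\cdot2^j}(4^j)$. Apply Eqs. (17) and (19) with $\ell=8\cdot2^j$, $t=4^{j+1}$ and $r=5\ell$. Here $\varpi_\ell<1/2$, so

$$\gamma_{j+1}\le c\,2^{-3j/8}+\gamma_j/2 .$$

Therefore $\gamma_j\le c\,2^{-3j/8}$. By monotonicity, $g_\ell(t)\le c\,t^{-3/16}$ whenever $t\ge1$ and $\ell\ge8\sqrt t$.

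Now take $r\ge50\sqrt t$ and $\ell=\lfloor r/5\rfloor$. Eq. (19) gives $|Q_r-H^2|\le2\varpi_\ell g_\ell^2$. With the same error, the event defining $Q_r$ can be replaced by the intersection of $\mathcal E_{2\ell}$ and its mirror image. This intersection is independent of the initial state of the $r-1-4\ell$ middle sites. Each of those sites contributes a factor $m$ to the mean of $(-1)^{|J|}$. We conclude that

$$|C(r,t)-P(t)|\le c\,t^{-3/8}e^{-r/(5\sqrt t)},\qquad |C^+-C^-|\le c\,t^{-3/8}e^{-r/(5\sqrt t)}+|m|^{r/5-1}. \tag{20}$$

Divide the second bound by $C(r,\infty)$ and use Eq. (18). For small $\tau$,

$$|G_0(\tau)-\sigma G_1(\tau)|\le c\,\tau^{-3/8}e^{-1/(5\sqrt\tau)} .$$

Since $G_0\ge1$, we have $\sigma G_1/G_0\to1$ as $\tau\to0$. The functions $G_0$ and $G_1$ do not depend on $n_0$, and $\sigma=1$ at $n_0=\sqrt2-1$. Hence $G_1/G_0\to1$, and $\sigma=1$ for every density and every subsequence. We have proved that

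$$C(r,t)\sim\mathcal A\,r^{-3/4}G(\tau)\qquad\text{as }r\to\infty,\ t/r^2\to\tau\in(0,\infty). \tag{21}$$

Set $r=\lfloor x\sqrt t\rfloor$ in the first bound of Eq. (20). The upper and lower limits of $t^{3/8}P(t)/\mathcal A$ are then both within $ce^{-x/5}$ of $x^{-3/4}G(x^{-2})$. Letting $x\to\infty$ shows that $\kappa$ exists, that $t^{3/8}P(t)\to\kappa\mathcal A$, and that

$$|x^{-3/4}G(x^{-2})-\kappa|\le ce^{-x/5}\qquad(x>50).$$

Since $G\ge1$, taking $x$ large gives $\kappa>0$.

To obtain Eq. (4), it suffices to consider sequences with $t/r^2\to\tau\in[0,\infty]$. For $0<\tau<\infty$ we use Eq. (21), and for $\tau=0$ we use Eq. (20). For $\tau=\infty$ we use the monotonicity of $C$ in $t$ together with $G(\infty)=1$. This proves (iii).

The *fractal structure* now follows from renewal theory. By Eqs. (4), (17) and (20), the function $|C/P-1|$ of $x=r/\sqrt t$ is bounded by $cx^{-3/4}$ for $0<x\le50$, and by $ce^{-x/5}$ beyond. Sums over $r\ge1$ therefore converge to the corresponding integrals. Since $P\sqrt t\to\infty$, the term $r=0$ is negligible, and

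$$M(\lfloor x\sqrt t\rfloor,t)\sim P(t)\sqrt t\int_0^xf(x')\,dx' .$$

Independence of the gaps gives

$$\sum_{r\ge0}C(r,t)\,u^r=\big(1-\langle u^k\rangle\big)^{-1},\qquad 0<u<1. \tag{22}$$

The rescaled persistent set is the range of a compound Poisson process with jumps $k/\sqrt t$, which we run at rate $P\sqrt t$. By Eq. (22), its Laplace exponent is

$$P\sqrt t\,\Big/\sum_{r\ge0}C(r,t)\,e^{-qr/\sqrt t}\ \longrightarrow\ \Phi(q).$$

As $\Phi(0^+)=0$, the processes converge in the Skorokhod topology to a subordinator. Their paths are non-decreasing and unbounded, so their closed ranges converge in the Fell topology. The Hausdorff dimension of the range of a subordinator is almost surely $\liminf_{q\to\infty}\log\Phi(q)/\log q$ [10]. Here $\Phi(q)\sim\kappa q^{1/4}/\Gamma(1/4)$, so the dimension is $1/4$.

For the mean separation, subtract $P/(1-u)$ from Eq. (22) and let $u\uparrow1$. With $\langle k\rangle=1/P$, this gives $\sum_{r\ge0}(C-P)=P^2\langle k(k-1)\rangle/2$. Equivalently,

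$$L(t)=\frac2{P(t)}-1+2\sum_{r\ge1}\Big[\frac{C(r,t)}{P(t)}-1\Big]. \tag{23}$$

Thus $L(t)/\sqrt t\to\Lambda$.

To see that $\Lambda>0$, take $\ell=\lfloor x\sqrt t\rfloor$. By renewal at the first persistent site, the probability that $\{1,\dots,\ell\}$ contains such a site is at most $2\ell P/M(\ell,t)$. This tends to $2x/\int_0^xf$, which is below $1/2$ for small $x$. Since $L$ is the mean length of the gap covering a given bond, $L\ge\ell/2$ at late times. This completes (iv).

It remains to explain the *apparent non-universality*. For $n_0\ge1/2$ we have $Y_1\ge8$, while $X\ge0$ and $\operatorname{tr}X\le2$. The last determinant in Eq. (12) therefore lies between $3/4$ and $1$, for every $r$. This gives the stated bounds on $\mathcal A$. The factor $1-m^r$ lies in $[1,2]$ for odd $r$ and in $[0,1]$ for even $r$. Also, $\Pi_r\asymp r^{-3/4}$ does not depend on $n_0$, and $1/\lambda\asymp1-n_0$. Summing over $r$ gives Eq. (5) and proves (v).

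The fractal mass $4\mathcal A\ell^{1/4}$ thus exceeds the contribution of the origin only beyond $\ell_*=(4\mathcal A)^{-4}\asymp(1-n_0)^{-4}$. Well below $\ell_*$, the mass is nearly constant and a fitted dimension is close to zero. Table I lists our bounds for the densities of [5]. The comparison is only indicative, because that work used sequential updating and box counting. Its longest runs reach $\sqrt{Dt}\approx220$, far below $\ell_*$ for $n_0=0.95$.

The two competing lengths of [5–7] also appear in Eq. (23). The first term grows as $t^{3/8}/\mathcal A$, and the sum grows as $t^{1/2}$. These asymptotic forms cross at a time of order $(1-n_0)^{-8}$.

In summary, the persistent sites of the one-dimensional $A+A\to\emptyset$ model form an exactly solvable renewal process. For every initial density they have $z=1/2$, $d_f=1/4$ and the same scaling function. The arguments also cover the persistent spins of the zero-temperature Glauber chain, which sit on the bonds of our lattice. Their persistence probability is $H(t)^2$ and their correlator is $Q_{r+1}(t)$. The universal constant $\kappa$ is determined here only as a limit of Eq. (3), and we have not found it in closed form.

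**TABLE I.** Bounds on the amplitude $\mathcal A$ and the crossover length $\ell_*$ that follow from (v), with the dimension $d_f$ measured in [5].

| $n_0$ | $\mathcal A$ | $\ell_*$ | $d_f$ in [5] |
|---|---|---|---|
| 0.50 | 0.426 to 0.569 | below 1 | 0.27 |
| 0.80 | 0.106 to 0.143 | 9 to 31 | 0.17 |
| 0.95 | 0.0224 to 0.0300 | $4.8\times10^3$ to $1.6\times10^4$ | 0.05 |

---

[1] B. Derrida, V. Hakim and V. Pasquier, Phys. Rev. Lett. **75**, 751 (1995); J. Stat. Phys. **85**, 763 (1996).

[2] W. FitzGerald, R. Tribe and O. Zaboronski, Ann. Probab. **50**, 2409 (2022).

[3] W. FitzGerald, arXiv:2612.26655.

[4] I. Dornic and R. Conte, arXiv:2603.28632.

[5] G. Manoj and P. Ray, *Scaling and fractal formation in Persistence*, cond-mat/9912209. We follow their convention for $z$.

[6] G. Manoj and P. Ray, *Spatial distribution of persistent sites*, cond-mat/0003203.

[7] A. J. Bray and S. J. O'Donoghue, cond-mat/0005180.

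[8] R. Tribe and O. Zaboronski, Electron. J. Probab. **16**, 2080 (2011); B. Garrod, M. Poplavskyi, R. Tribe and O. Zaboronski, Ann. Henri Poincaré **19**, 3635 (2018).

[9] J. R. Stembridge, Adv. Math. **83**, 96 (1990).

[10] J. Horowitz, Israel J. Math. **6**, 176 (1968); J. Bertoin, *Subordinators: examples and applications*, Lecture Notes in Mathematics **1717** (Springer, 1999), Chap. 5.
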